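\documentclass[reqno]{amsart}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\OO}{\mc{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cores}{cor}

\title{Indices, Euler characteristics and theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $n\geq 2$ we construct a $C_1$ field over which the index
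divides every coherent Euler characteristic in dimension at most $n$,
but over which a smooth projective variety of dimension $n+1$ has index
$2$ and Euler characteristic $\pm1$. So the $2$-primary part of
Wittenberg's strong $C_1^0$ property cannot be tested in bounded
dimension. The proof extends the parity theorem of Engel, de Gaay
Fortman and Schreieder from algebraic cycles to Chern characters.
\end{abstract}

\maketitle

\section{Statement of results} \label{sec-results}

The \emph{index} $\ind(X)$ of a proper scheme $X$ over a field is the
greatest common divisor of the degrees of its closed points. Following
Wittenberg~\cite{W15}, a field $k$ is \emph{strongly $C_1^0$} if
\begin{equation} \label{eq-div}
\ind(X) \ \text{ divides } \ \chi(X,E)
\end{equation}
for every proper scheme $X$ over a finite extension of $k$ and every
coherent sheaf $E$ on $X$. The following fields have this property.
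\begin{enumerate}
\item[(i)]
Finite fields,~\cite{W15}.
\item[(ii)]
Henselian discretely valued fields whose residue field is algebraically
closed of characteristic $0$,~\cite{ELW}.
\item[(iii)]
Tame valued fields with divisible value group and strongly $C_1^0$
residue field,~\cite[Theorem C]{GK}.
\end{enumerate}
For the analogue of (ii) in residue characteristic $p$, e.g., for
$\QQ_p^{\text{nr}}$, Esnault, Levine and Wittenberg prove
\eqref{eq-div} up to a power of $p$. To our knowledge the $p$-primary
part is open. The obstacle is resolution of singularities, which is
available only in low dimension.

This raises a question. For a fixed prime $\ell$, can the
$\ell$-primary part of \eqref{eq-div} be tested on varieties of bounded
dimension? In characteristic $0$ it holds automatically in dimension
less than $\ell-1$, by the Riemann--Roch theorem, and Severi--Brauer
varieties show that it can fail in dimension $\ell-1$. So for $\ell=2$
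one might hope that curves suffice. We show that no bound on the
dimension suffices, even for $C_1$ fields, and that every dimension
from $3$ on occurs as the first one in which \eqref{eq-div} fails.

\begin{thm} \label{thm-main}
For every integer $n\geq 2$ there is a countable field $k$ of
characteristic $0$ with the following properties.
\begin{enumerate}
\item[(i)]
For every proper scheme $X$ over a finite extension of $k$ and every
coherent sheaf $E$ on $X$, the index of $X$ divides $2\chi(X,E)$. If
$\dim X\leq n$, it divides $\chi(X,E)$.
\item[(ii)]
Some smooth, projective, geometrically connected $k$-variety $Y$ of
dimension $n+1$ has $\chi(Y,\OO_Y)=\pm 1$ and $\ind(Y)=2$.
\item[(iii)]
Every smooth, projective, geometrically connected $k$-variety with
trivial Albanese variety has a $k$-point, and $k$ is $C_1$.
\end{enumerate}
\end{thm}

\begin{rmk} \label{rmk-main}
The theorem does not decide whether $\QQ_p^{\text{nr}}$ is strongly
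$C_1^0$. It shows that, for $p=2$, no argument valid over all $C_1$
fields reduces that problem to bounded dimension. We do not know of a
printed source for the question above, and we do not answer it for odd
$\ell$.
\end{rmk}

The closest earlier examples that we know are surfaces.
Colliot-Th\'el\`ene and Madore~\cite{CTM} found del Pezzo surfaces of
index greater than $1$ over fields of cohomological dimension $1$. Over
a $C_1$ field there is the theorem of Ottem and Suzuki.

\begin{thm}[\cite{OS}] \label{thm-OS}
There is an Enriques surface over $\CC(t)$ whose index is even.
\end{thm}

The difficulty in Theorem~\ref{thm-main} is to exclude all examples of
lower dimension. For this we use the counterexample of Engel, de Gaay
Fortman and Schreieder to the integral Hodge conjecture for abelian
varieties. Only the case $g=4$ is needed.

\begin{thm}[\cite{EGFS}] \label{thm-EGFS}
Let $(B,\theta)$ be a very general principally polarized complex
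abelian variety of dimension $g\geq 4$. The cohomology class of every
curve in $B$ is an even multiple of $\theta^{g-1}/(g-1)!$.
\end{thm}

They also obtain evenness for subvarieties of every codimension from
$2$ to $g-1$. That controls the leading term of the Chern character of
a sheaf. We need to control the later terms too.

\begin{thm} \label{thm-ch}
Let $(B,\theta)$ be a principally polarized abelian variety of
dimension $g\geq 4$ which is generic in the sense of
Definition~\ref{defn-gen}, e.g., a very general one over $\CC$. For
every $\xi\in K_0(B)$ there are integers $a_j=a_j(\xi)$ such that, in
cohomology,
$$
\ch(\xi)=\sum_{j=0}^g a_j\frac{\theta^j}{j!},
\qquad\text{and}\qquad
a_1\equiv a_2\equiv\dots\equiv a_{g-1} \pmod 2.
$$
\end{thm}

No other congruence modulo $2$ holds, as one sees from $\OO_B$, a line
bundle of class $\theta$, and a point. The field in
Theorem~\ref{thm-main} is the one given by the next result for $g=n+2$.
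Roughly, it is pseudo algebraically closed except for one torsor, and
$Y$ is the theta divisor in that torsor.

\begin{thm} \label{thm-field}
For every $g\geq 4$ there are a countable field
$k\supset\ol{\QQ}$ and a principally polarized abelian variety
$(A,\theta)$ of dimension $g$ over $k$ such that
\begin{enumerate}
\item[(i)]
$(A_{\ol{k}},\theta)$ is generic,
\item[(ii)]
the component $T=\Pic^\theta_{A/k}$ of the Picard scheme has no
$k$-point, and
\item[(iii)]
every geometrically integral $k$-variety admitting no rational map to
$T$ has a $k$-point.
\end{enumerate}
\end{thm}

Several ideas below come from earlier work. The tower of function
fields is Merkurjev's method~\cite{Mer}, used also in~\cite{CTM} and,
to exclude points on a fixed curve, in~\cite{JY}. The class of $T$ was
studied by Poonen and Stoll~\cite{PS}. For a Jacobian they identify it
with the class of $\Pic^{g-1}$, which is the model for
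Lemma~\ref{lem-formula}. Specialization to a product with elliptic
curves is used in~\cite{EGFS}, and the Fourier transform is applied to
the integral Hodge conjecture in~\cite{BGF}.

\section{Proofs} \label{sec-proofs}

Fix an embedding $\ol{\QQ}\subset\CC$. Cohomology means $\ell$-adic
cohomology for some fixed $\ell$, with Tate twists suppressed. Over
$\CC$ we compare it with singular cohomology. Let $M$ be the moduli
space over $\ol{\QQ}$ of principally polarized abelian varieties of
dimension $g$ with symplectic level $3$ structure. It is smooth,
connected and quasi-projective, and it carries a universal family
$\mc{A}\rightarrow M$.

\begin{defn} \label{defn-gen}
A principally polarized abelian variety over an algebraically closed
field $\Omega\supset\ol{\QQ}$ is \emph{generic} if it is isomorphic to
the base change of $\mc{A}$ by a dominant morphism
$\Spec\Omega\rightarrow M$.
\end{defn}

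\begin{notat} \label{notat-FM}
Let $(B,\theta)$ be a principally polarized abelian variety of
dimension $g$, identified with its dual. Let $\mc{P}$ be the Poincar\'e
bundle on $B\times B$, and let $\mc{P}_b$ be its restriction to
$\{b\}\times B$. Thus $b\mapsto\mc{P}_b$ identifies $B$ with
$\Pic^0_B$. Write $t_b$ for translation by $b$, and define
$$
\Phi:K_0(B)\rightarrow K_0(B),\qquad
\Phi(\xi)=R\text{pr}_{2,*}(\text{pr}_1^*\xi\otimes\mc{P}).
$$
\end{notat}

The rank of $\Phi(\xi)$ is $\chi(B,\xi)$, and by~\cite[\S 3]{Muk},
\begin{equation} \label{eq-transl}
\Phi(t_b^*\xi)=\Phi(\xi)\otimes\mc{P}_{-b}.
\end{equation}
By the Grothendieck--Riemann--Roch theorem and~\cite{Beau},
\begin{equation} \label{eq-four}
\ch(\xi)=\sum_j a_j\frac{\theta^j}{j!}
\quad\text{implies}\quad
\ch(\Phi(\xi))=\sum_j(-1)^ja_{g-j}\frac{\theta^j}{j!}.
\end{equation}

\begin{lem} \label{lem-four}
Let $(B,\theta)$ be a very general principally polarized complex
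abelian fourfold. Let $\eta\in K_0(B)$ satisfy
$\ch(\eta)=\sum_j b_j\theta^j/j!$ with integers $b_j$. Then
$b_1\equiv b_2\equiv b_3\pmod 2$.
\end{lem}

\begin{proof}
Since $c_2=c_1^2/2-\ch_2$, we have
$$
c_2(\eta)\cdot\theta=(b_1^2-b_2)\frac{\theta^2}{2}\cdot\theta
=3(b_1^2-b_2)\frac{\theta^3}{3!}.
$$
The left side is the class of a $1$-cycle with integer coefficients. By
Theorem~\ref{thm-EGFS}, $b_1\equiv b_2\pmod 2$. Applying this to
$\Phi(\eta)$ and using \eqref{eq-four} gives $b_3\equiv b_2\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ch}]
Both assertions are additive, so assume that $\xi$ is the class of a
coherent sheaf on $B=\mc{A}\times_M\Spec\Omega$. This sheaf is defined
over a finitely generated extension $F\subset\Omega$ of $\ol{\QQ}(M)$.
By resolution of singularities there is a smooth, connected
$\ol{\QQ}$-variety $S$ with function field $F$ and a projective
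morphism $S\rightarrow M$ inducing the given inclusion. This morphism
is surjective. The sheaf extends to a coherent sheaf on the smooth
quasi-projective variety $\mc{A}_S=\mc{A}\times_MS$. A finite locally
free resolution of the extension gives a class
$\xi_S\in K_0(\mc{A}_S)$ which pulls back to $\xi$. Write $\xi_s$ for
its restriction to the fiber over a geometric point $s$ of $S$.

Choose $s\in S(\CC)$ with very general image in $M(\CC)$.
By~\cite{Mat}, the algebraic class $\ch_j(\xi_s)$ equals
$a_j\theta^j/j!$ for a rational number $a_j$. On a compact torus the
Chern character of every complex vector bundle is an integral class,
because a torus is stably a wedge of spheres. In a symplectic basis of
$H^1$ we have $\theta=\sum_i x_i\wedge y_i$, so $\theta^j/j!$ is an
indivisible integral class. Hence $a_j$ is an integer.

The difference $\ch_j(\xi_S)-a_j\theta^j/j!$ defines a global section of
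the local system on $S$ formed by the cohomology of the fibers. It
vanishes at one point and $S$ is connected. Therefore
$\ch(\xi_s)=\sum_ja_j\theta^j/j!$ at every geometric point $s$,
including $\Spec\Omega$.

To prove the congruences, choose $s\in S(\CC)$ whose fiber is
$B'\times C^{g-4}$ with the product polarization, where $(B',\theta')$
is a very general fourfold and $C$ is an elliptic curve. Such a point
exists because $S\rightarrow M$ is surjective. On this fiber
$\theta=\theta'+\epsilon_1+\dots+\epsilon_{g-4}$, where $\epsilon_i$ is
the pullback of the class of a point on the $i$th factor $C$. As
$\epsilon_i^2=0$,
$$
\ch(\xi_s)=\sum_{I\subset\{1,\dots,g-4\}}\ \sum_{j=0}^4
a_{|I|+j}\,\frac{(\theta')^j}{j!}\prod_{i\in I}\epsilon_i.
$$
For $0\leq i\leq g-4$, restrict $\xi_s$ to $B'\times C^i\times\{0\}$
and push forward to $B'$. All Todd classes are trivial, so the
resulting class has Chern character
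$$
\sum_{j=0}^4a_{i+j}\frac{(\theta')^j}{j!}.
$$
By Lemma~\ref{lem-four}, $a_{i+1}\equiv a_{i+2}\equiv a_{i+3}\pmod 2$.
These congruences, for $0\leq i\leq g-4$, link $a_1$ to $a_{g-1}$.
\end{proof}

Let $L\supset\ol{\QQ}$ be a field. Let $(A,\theta)$ be a principally
polarized abelian variety of dimension $g\geq 4$ over $L$ such that
$(A_{\ol{L}},\theta)$ is generic. The scheme $T=\Pic^\theta_{A/L}$ is a
torsor under $\Pic^0_{A/L}=A$. Let $\tau\in H^1(L,A)$ be its class. If
$N_0$ is a line bundle of class $\theta$ on $A_{\ol{L}}$, then $\tau$
is represented by the cocycle
$\sigma\mapsto\sigma N_0\otimes N_0^{-1}$.

\begin{lem} \label{lem-theta}
The class $2\tau$ is zero. The torsor $T$ contains a smooth,
geometrically connected divisor $Y$ defined over $L$ with
$\chi(Y,\OO_Y)=(-1)^{g+1}$.
\end{lem}

\begin{proof}
Since $[-1]^*$ acts on $\Pic^0$ by inversion, the isomorphism class of
$N_0\otimes[-1]^*N_0$ does not depend on $N_0$. So it is Galois
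invariant. It differs from $N_0^{\otimes 2}$ by an element of $\Pic^0$,
and therefore $2\tau=0$.

Every $N\in T(\ol{L})$ has a unique effective divisor $D_N$. The set of
$N$ with $0\in D_N$ is Galois stable. Under the isomorphism
$A_{\ol{L}}\rightarrow T_{\ol{L}}$ given by $b\mapsto t_b^*N_0$, this
set corresponds to $D_{N_0}$. Thus it descends to a divisor
$Y\subset T$ with $Y_{\ol{L}}\cong D_{N_0}$. The theta divisor of a
generic principally polarized abelian variety is smooth,~\cite{AM}, and
it is connected because it is ample. Finally
$\chi(\OO_Y)=\chi(\OO_A)-\chi(N_0^{-1})=-(-1)^g$.
\end{proof}

\begin{lem} \label{lem-formula}
Let $X$ be a proper $L$-scheme, let $P$ be a torsor under $A$, and let
$f:X\rightarrow P$ be an $L$-morphism. For every coherent sheaf $E$ on
$X$,
$$
2\chi(X,E)\cdot[P]=0\quad\text{in } H^1(L,A).
$$
If $\dim X\leq g-2$, then $\chi(X,E)\cdot[P]=0$.
\end{lem}

\begin{proof}
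Put $\chi=\chi(X,E)$ and $\xi=\sum_i(-1)^i[R^if_*E]\in K_0(P)$. For
$p\in P(\ol{L})$, let $\xi_p\in K_0(A_{\ol{L}})$ be the pullback of
$\xi$ by $b\mapsto p+b$, and put
$$
N_p=\det\Phi(\xi_p)\in\Pic(A_{\ol{L}}).
$$
Since $\xi$ and $\mc{P}$ are defined over $L$, we have
$\sigma N_p=N_{\sigma p}$ for $\sigma\in\Gal(\ol{L}/L)$. Also
$\xi_{p+b}=t_b^*\xi_p$, and $\Phi(\xi_p)$ has rank $\chi$. So
\eqref{eq-transl} gives $N_{p+b}=N_p\otimes\mc{P}_{-\chi b}$. It
follows that
$$
\sigma N_p\otimes N_p^{-1}=\mc{P}_{-\chi\cdot(\sigma p-p)}.
$$
The cocycle on the right represents $-\chi\cdot[P]$.

Put $a=a_{g-1}(\xi_p)$, as in Theorem~\ref{thm-ch}. By
\eqref{eq-four}, $c_1(N_p)=-a\theta$. A cohomologically trivial line
bundle on an abelian variety lies in $\Pic^0$, so
$N_p=N_0^{\otimes(-a)}\otimes\mc{P}_c$ for some $c\in A(\ol{L})$. Hence
the cocycle on the left represents $-a\tau$. This proves
$$
\chi\cdot[P]=a_{g-1}(\xi_p)\cdot\tau.
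$$
The first assertion follows because $2\tau=0$.

If $\dim X\leq g-2$, then the sheaves $R^if_*E$ are supported in
codimension at least $2$, and so $a_1(\xi_p)=0$. By
Theorem~\ref{thm-ch}, $a_{g-1}(\xi_p)$ is even. Therefore
$\chi\cdot[P]=0$.
\end{proof}

\begin{lem} \label{lem-start}
There are a finitely generated extension $K$ of $\ol{\QQ}$ and a
principally polarized abelian variety $(A,\theta)$ of dimension $g$
over $K$ such that $(A_{\ol{K}},\theta)$ is generic and
$\Pic^\theta_{A/K}$ has no $K$-point.
\end{lem}

\begin{proof}
Let $A_0$ be the generic fiber of $\mc{A}$ over $K_0=\ol{\QQ}(M)$. The
moduli space with symplectic level $6$ structure is connected, so the
Galois group of $K_0$ acts on $A_0[2]$ through the whole group
$\text{Sp}_{2g}(\FF_2)$. This group is transitive on nonzero vectors.
Let $K=K_0(u)$ with $u$ an indeterminate, and let $A$ be the quadratic
twist of $A_0\otimes_{K_0}K$ by $K(\sqrt{u})/K$. The polarization
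descends to $A$ because $[-1]$ preserves it, and $A_{\ol{K}}$ is
generic. Neither adjoining $u$ nor twisting changes the image of the
Galois group acting on $2$-torsion.

We claim that $A(K)=0$. A point of $A(K)$ is a point
$x\in A_0(K_0(\sqrt{u}))$ whose conjugate over $K$ is $-x$. An abelian
variety contains no rational curve, so $x$ lies in $A_0(K_0)$. Then
$x=-x$. Since the only Galois invariant $2$-torsion point is $0$, the
claim follows.

Suppose that $N$ is a line bundle of class $\theta$ on $A_{\ol{K}}$
whose isomorphism class is Galois invariant. Then
$[-1]^*N\otimes N^{-1}$ defines a point of $A(K)$, so $N$ is symmetric.
By~\cite[\S 2]{Mum}, a symmetric line bundle of class $\theta$
canonically determines a quadratic form $q:A[2]\rightarrow\FF_2$ whose
polar form is the Weil pairing. This form is Galois invariant, hence
constant on nonzero vectors. Therefore
$$
\langle x,y\rangle=q(x+y)+q(x)+q(y)
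$$
has the same value for all linearly independent $x$ and $y$. That is
impossible for a symplectic space of dimension at least $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-field}]
Take $K$ and $A$ from Lemma~\ref{lem-start}, and put
$T=\Pic^\theta_{A/K}$. We construct countable fields
$K=k_0\subset k_1\subset\cdots$ with $T(k_j)=\emptyset$. At step $j$ we
consider one geometrically integral $k_j$-variety $Z_j$. Put
$k_{j+1}=k_j(Z_j)$ if $T$ has no point over that field, and
$k_{j+1}=k_j$ otherwise. Over a countable field there are countably
many varieties up to isomorphism. So by a diagonal enumeration we can
arrange that, for every $i$, every geometrically integral
$k_i$-variety has its base change among the $Z_j$ with $j\geq i$.

Let $k$ be the union of the $k_j$, and replace $A$ by $A_k$. Then (i)
and (ii) hold. Let $Z$ be a geometrically integral $k$-variety with no
rational map to $T_k$. It is the base change of some $Z_j$. Since
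$k_j(Z_j)$ is contained in $k(Z)$, the torsor $T$ has no point over
$k_j(Z_j)$. Thus $k_{j+1}=k_j(Z_j)$, and the generic point of $Z_j$
gives a $k$-point of $Z$.
\end{proof}

From now on, let $k$, $A$ and $T$ be as in Theorem~\ref{thm-field}. For
a smooth, projective, geometrically connected variety $V$, write
$V\rightarrow\Alb^1_V$ for the universal morphism to a torsor under an
abelian variety, and $\Alb^0_V$ for that abelian variety,
cf.~\cite{W08}. In characteristic $0$ their formation commutes with
field extension and with products, hence also with Weil restriction.

\begin{lem} \label{lem-sym}
Let $X$ be a smooth, projective, geometrically connected variety over a
finite extension $k'$ of $k$. Let $e$ be an integer such that
$e\cdot[P]=0$ in $H^1(k',A)$ for every torsor $P$ under $A_{k'}$
receiving a $k'$-morphism from $X$. Then the index of $X$ over $k'$
divides $e$.
\end{lem}

\begin{proof}
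Every such $P$ is split by the residue field of every closed point of
$X$. By restriction and corestriction, $\ind(X)$ kills $[P]$. So we may
add a multiple of $\ind(X)$ to $e$ and assume $e\geq 1$.

Write $R$ for Weil restriction from $k'$ to $k$. Put $V=R(X)$ and
$Z=R(\Sym^eX)$. Both are geometrically integral. A $k$-point of $Z$ is
a zero-cycle of degree $e$ on $X$. By Theorem~\ref{thm-field}(iii), it
suffices to show that there is no rational map from $Z$ to $T$.

Suppose there is one, and compose it with the surjection
$V^e=R(X^e)\rightarrow Z$. A rational map from a smooth variety to a
torsor under an abelian variety is a morphism. So we obtain a morphism
$V^e\rightarrow T$ invariant under permutations of the factors. It
factors through a morphism $(\Alb^1_V)^e\rightarrow T$, equivariant for
a homomorphism $(\Alb^0_V)^e\rightarrow A$. By symmetry the $e$
components of this homomorphism coincide. Call their common value
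$\varphi:\Alb^0_V\rightarrow A$. Then
$$
\tau=e\cdot\varphi_*[\Alb^1_V]\quad\text{in } H^1(k,A).
$$

Over $\ol{k}$, the abelian variety $\Alb^0_V=R(\Alb^0_X)$ is the
product of the conjugates of $\Alb^0_X$. The restriction of $\varphi$
to the factor $\Alb^0_X$ is a $k'$-homomorphism
$\psi:\Alb^0_X\rightarrow A_{k'}$, and $\varphi$ is the sum of the
conjugates of $\psi$. In other words, $\varphi$ is $R(\psi)$ followed
by the trace $R(A_{k'})\rightarrow A$. Shapiro's isomorphism identifies
the class of $\Alb^1_V=R(\Alb^1_X)$ with the class of $\Alb^1_X$, and
it identifies the map induced by the trace with corestriction. Hence
$$
\tau=\cores_{k'/k}\bigl(e\cdot[P]\bigr),
\qquad\text{where } P=\psi_*\Alb^1_X.
$$
The torsor $P$ receives a morphism from $X$, so $e\cdot[P]=0$. Thus
$\tau=0$, contradicting Theorem~\ref{thm-field}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take the field $k$ of Theorem~\ref{thm-field} for $g=n+2$.

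(i) First let $X$ be smooth, projective and geometrically connected
over a finite extension $k'$ of $k$. By Lemma~\ref{lem-formula} for
$L=k'$, the hypothesis of Lemma~\ref{lem-sym} holds for
$e=2\chi(X,\OO_X)$. It holds for $e=\chi(X,\OO_X)$ if
$\dim X\leq g-2=n$. This proves (i) for such $X$ and for $E=\OO_X$.

Now let $X$ be any proper $k'$-scheme. For each integral closed
subscheme of $X$, choose a smooth projective variety $W$ and a morphism
$\pi:W\rightarrow X$ birational onto that subscheme. By induction on
the dimension of the support, the classes $R\pi_*\OO_W$ generate the
Grothendieck group of coherent sheaves on $X$. So $\chi(X,E)$ is an
integer combination of the numbers $\chi(W,\OO_W)$, and
$\dim W\leq\dim X$. Each $W$ is geometrically connected over the finite
extension $k''=H^0(W,\OO_W)$ of $k'$, and the first case applies to it
over $k''$. Passing from $k''$ to $k'$ multiplies both the index and
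the Euler characteristic of $W$ by $[k'':k']$. Since $\ind(X)$ divides
the index of $W$ over $k'$, (i) follows.

(ii) Let $Y\subset T$ be the divisor of Lemma~\ref{lem-theta}. It has
dimension $g-1=n+1$ and Euler characteristic $\pm1$. By (i), its index
divides $2$. Its index kills the nonzero class $\tau$, and so it equals
$2$.

(iii) If such a variety has trivial Albanese variety, then every
rational map from it to $T$ is constant, with value a $k$-point of $T$.
There is no such point, so the variety has a $k$-point by
Theorem~\ref{thm-field}(iii). In particular every smooth, projective,
geometrically rationally connected $k$-variety has a $k$-point. A field
of characteristic $0$ with this property is $C_1$,
by~\cite[Corollary 1.5]{HX}.
\end{proof}

The theorem can be restated in terms of rational points. Let $k_2$ be
the fixed field of a Sylow $2$-subgroup of $\Gal(\ol{k}/k)$. It is
$C_1$, being algebraic over $k$. Over $k_2$ every closed point has
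degree a power of $2$, so a proper scheme of odd index has a rational
point. Every proper $k_2$-scheme, together with a coherent sheaf on it,
descends to a finite extension of $k$. Hence every proper $k_2$-scheme
of dimension at most $n$ which carries a coherent sheaf of odd Euler
characteristic has a $k_2$-point. The $(n+1)$-dimensional variety $Y$
has none, because $k_2$ is a union of extensions of $k$ of odd degree.

\begin{thebibliography}{EGFS25}

\bibitem[AM67]{AM}
A.~Andreotti and A.~L. Mayer.
\newblock On period relations for abelian integrals on algebraic curves.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 21:189--238, 1967.

\bibitem[Bea83]{Beau}
A.~Beauville.
\newblock Quelques remarques sur la transformation de Fourier dans
l'anneau de Chow d'une vari\'et\'e ab\'elienne.
\newblock In {\em Algebraic geometry (Tokyo/Kyoto, 1982)}, Lecture Notes
in Math. 1016, pages 238--260. Springer, 1983.

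\bibitem[BGF23]{BGF}
T.~Beckmann and O.~de Gaay Fortman.
\newblock Integral Fourier transforms and the integral Hodge conjecture
for one-cycles on abelian varieties.
\newblock {\em Compos. Math.}, 159, 2023.

\bibitem[CTM04]{CTM}
J.-L. Colliot-Th\'el\`ene and D.~Madore.
\newblock Surfaces de Del Pezzo sans point rationnel sur un corps de
dimension cohomologique un.
\newblock {\em J. Inst. Math. Jussieu}, 3:1--16, 2004.

\bibitem[EGFS25]{EGFS}
P.~Engel, O.~de Gaay Fortman, and S.~Schreieder.
\newblock Matroids and the integral Hodge conjecture for abelian
varieties.
\newblock arXiv:2507.15704, 2025.

\bibitem[ELW15]{ELW}
H.~Esnault, M.~Levine, and O.~Wittenberg.
\newblock Index of varieties over Henselian fields and Euler
characteristics of coherent sheaves.
\newblock {\em J. Algebraic Geom.}, 24:693--718, 2015.

\bibitem[GK26]{GK}
F.~Gambardella and K.~Kartas.
\newblock Transfer principles and the Kato--Kuzumaki conjecture.
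\newblock arXiv:2603.01815, 2026.

\bibitem[HX09]{HX}
A.~Hogadi and C.~Xu.
\newblock Degenerations of rationally connected varieties.
\newblock {\em Trans. Amer. Math. Soc.}, 361:3931--3949, 2009.

\bibitem[JY23]{JY}
W.~Johnson and J.~Ye.
\newblock Curve-excluding fields.
\newblock Preprint, 2023.

\bibitem[Mat58]{Mat}
A.~Mattuck.
\newblock Cycles on abelian varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 9:88--98, 1958.

\bibitem[Mer91]{Mer}
A.~S. Merkurjev.
\newblock Simple algebras and quadratic forms.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 55:218--224, 1991.

\bibitem[Muk81]{Muk}
S.~Mukai.
\newblock Duality between $D(X)$ and $D(\hat X)$ with its application to
Picard sheaves.
\newblock {\em Nagoya Math. J.}, 81:153--175, 1981.

\bibitem[Mum66]{Mum}
D.~Mumford.
\newblock On the equations defining abelian varieties. I.
\newblock {\em Invent. Math.}, 1:287--354, 1966.

\bibitem[OS20]{OS}
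J.~C. Ottem and F.~Suzuki.
\newblock An $\OO$-acyclic variety of even index.
\newblock With an appendix by O.~Wittenberg. Preprint, 2020; published
in {\em Math. Ann.}

\bibitem[PS99]{PS}
B.~Poonen and M.~Stoll.
\newblock The Cassels--Tate pairing on polarized abelian varieties.
\newblock {\em Ann. of Math. (2)}, 150:1109--1149, 1999.

\bibitem[Wit08]{W08}
O.~Wittenberg.
\newblock On Albanese torsors and the elementary obstruction.
\newblock {\em Math. Ann.}, 340:805--838, 2008.

\bibitem[Wit15]{W15}
O.~Wittenberg.
\newblock Sur une conjecture de Kato et Kuzumaki concernant les
hypersurfaces de Fano.
\newblock {\em Duke Math. J.}, 164:2185--2211, 2015.

\end{thebibliography}

\end{document}
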